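\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\str}{\mathfrak{s}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Asymptotic total phase shift and Levinson theorem for 2D noncentral potentials with several inverse square singularities and magnetic fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Levinson theorem is proved for two--dimensional scattering by any finite number of anisotropic inverse square singularities carrying Aharonov--Bohm fluxes. A smooth magnetic field and an anisotropic inverse square tail may also be present. No symmetry is assumed, all zero--energy states are allowed, and the correction to the tail need only be $O(r^{-2-\epsilon})$. The total phase shift is calculated up to $o(1)$ for both short and long wavelengths. Each singularity contributes an explicit constant that does not depend on its position.
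\end{abstract}

\maketitle

\section{Introduction \label{sec:introduction}}

Levinson's theorem \cite{Levinson} recovers the number of bound states (b) from the change of the scattering phase between zero and infinite energy. For a regular central potential in two dimensions (2D) it reads $\delta_m(0)-\delta_m(\infty)=\pi N_m^{\text b}$ in the $m$-th partial wave. A half--bound (hb) state adds $\pi$ if $|m|=1$ and nothing if $m=0$ \cite{Lin,Dong}.

Inverse square terms change this relation, as Swan found in 3D \cite{Swan}. Suppose that a 2D partial potential behaves as $\nu^2/r^2$ at the origin and as $\mu^2/r^2$ at infinity, and has no half--bound state. For this case Sheka, Ivanov and Mertens \cite{SIM} obtained
\begin{equation}\label{eq:SIM}
\delta_m(0)-\delta_m(\infty)=\pi\Bigl(N_m^{\text b}+\frac{|\nu|-|\mu|}{2}\Bigr).
\end{equation}
This was later applied to axially symmetric magnetic fields \cite{SM}. Topological versions, with general boundary conditions, are known for a single solenoid \cite{KPR} and for the exact inverse square potential on a half--line \cite{IR}. All these results rely on separation of variables.

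Without symmetry one has to use the total phase shift $\delta=(2i)^{-1}\ln\det S$. Regular, rapidly decaying 2D potentials are treated in Refs.~\cite{BGD,ANRR}. The work closest to ours is that of Jia, Nicoleau and Wang \cite{JNW}, who allow a tail $q(\theta)/r^2$ in any dimension $\ge2$. They show that a half--bound state, decaying in 2D as $r^{-\mu}$, counts with the weight $\mu$; see also Carron \cite{Carron} for conical ends. Their potential is smooth everywhere, there is no magnetic field, and the correction to the tail must be $O(r^{-6-\epsilon})$, with corresponding bounds on its derivatives. For several singular centres, Tamura \cite{Tamura} found the semiclassical asymptotics of the phase for two solenoids of zero total flux. Resolvent bounds and expansions for several centres are given in Refs.~\cite{Duyckaerts,CDY,YZ}.

Here we treat any finite number $n$ of anisotropic singularities with fluxes, together with an anisotropic tail. We prove that
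\begin{equation}\label{eq:main}
\delta(0)-\lim_{k\to\infty}\Bigl[\delta(k)+\frac{I(k)}{4}\Bigr]
=\pi\Biggl(N^{\text b}+\sum_{0\le\mu\le1}\mu N_\mu^{\text{hb}}
+\frac12\sum_{j=1}^n\str_j-\frac12\str_\infty\Biggr).
\end{equation}
The Born term $I(k)$ is given in Eq.~\eqref{eq:I}, and the singularity strengths $\str_j$ in Eq.~\eqref{eq:strength}. To our knowledge Eq.~\eqref{eq:main} is new already for one anisotropic singularity. For potentials without singularities, it lowers the decay exponent required in the 2D case of Ref.~\cite{JNW} from $6+\epsilon$ to $2+\epsilon$ and removes the smoothness assumption.

Section~\ref{sec:notation} gives the assumptions and definitions. In Sec.~\ref{sec:model} we study a comparison operator with the same singularities as the given one, an idea taken from Ref.~\cite{SIM}. The short--wavelength phase shift is found in Sec.~\ref{sec:short}. Section~\ref{sec:proof} treats the threshold, completes the proof and gives examples. Section~\ref{sec:conclusion} discusses the scope of the result.

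\section{Scattering in two dimensions: notations, total phase shift, singular potentials \label{sec:notation}}

Let $x_1,\dots,x_n\in\mathbb R^2$, $n\ge1$, be distinct points, called poles. Let $\Omega$ be their complement and $d=d(x)$ the distance to the nearest pole. We put $x_\infty=0$ and let $(r_j,\theta_j)$ be polar coordinates about $x_j$, for $j\in\{1,\dots,n,\infty\}$. The index is dropped when it is clear. Consider
\begin{equation}
H=-D^2+V,\qquad D=\nabla-iA .
\end{equation}
Here $V$ is real and locally bounded in $\Omega$, $A$ is real and smooth in $\Omega$, and $B=\operatorname{curl}A$ has compact support in $\Omega$. We choose a gauge in which $A=\alpha_j\nabla\theta_j$ near each pole and, for $j=\infty$, near infinity.

We use Friedrichs extensions throughout, and a \emph{solution} is required to lie locally in the corresponding domain at the poles. Inner products are antilinear in the first argument, and $\la x\ra=(1+|x|^2)^{1/2}$. The function $\zeta$ is a smooth cutoff with $0\le\zeta\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

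For each $j$ let $q_j$ be a smooth real function on the circle, with mean value $\bar q_j$, and put $V_j=q_j(\theta_j)/r_j^2$. Define the \emph{conical} operators
\begin{equation}\label{eq:Hj}
H_j=-\partial_r^2-\frac1r\partial_r+\frac{L_j}{r^2},\qquad L_j=(-i\partial_\theta-\alpha_j)^2+q_j(\theta).
\end{equation}
We assume $L_j\ge0$ for all $j$. The eigenvalues of $L_j$ are $\nu_{j,l}^2$, with $0\le\nu_{j,0}\le\nu_{j,1}\le\dots$, and its orthonormal eigenfunctions $\varphi_{j,l}$ label the channels.

We recall some facts about the spectral shift function \cite{Yafaev}. Suppose that $H$ and $H'$ are semibounded and $(H+c)^{-2}-(H'+c)^{-2}$ is of trace class. Then there is a unique function $\xi$, vanishing near $-\infty$, such that
\begin{equation}\label{eq:Krein}
\Tr[f(H)-f(H')]=\int f'(\lambda)\,\xi(\lambda;H,H')\,d\lambda
\end{equation}
for Schwartz functions $f$. It is additive along chains of operators. The scattering matrix of the pair satisfies $\det S=e^{-2\pi i\xi}$ almost everywhere. The \emph{total phase shift} is
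\begin{equation}
\delta(k)=-\pi\,\xi(k^2;H,H_\infty),\qquad k>0 .
\end{equation}
We shall show that it exists and is continuous, so its increments are determined by $S$.

\subsection{Potentials with inverse square singularities}

We assume that, for some $\epsilon>0$,
\begin{equation}\label{eq:as0}
V=V_j+O(r_j^{-2+\epsilon})\quad\text{as }r_j\to0,\qquad j=1,\dots,n .
\end{equation}
A pole with $q_j=\alpha_j=0$ is allowed, so regular potentials are included.

Let $\hat\alpha_j$ be the distance from $\alpha_j$ to the nearest integer. The eigenvalue asymptotics for Hill's equation \cite{Eastham} give
\begin{equation}\label{eq:Hill}
\nu_{j,2m-1}=m-\hat\alpha_j+\frac{\bar q_j}{2m}+O(m^{-2}),\qquad
\nu_{j,2m}=m+\hat\alpha_j+\frac{\bar q_j}{2m}+O(m^{-2}).
\end{equation}
Hence we may define the \emph{singularity strength}, also for $j=\infty$, by
\begin{equation}\label{eq:strength}
\str_j=\lim_{M\to\infty}\Biggl[\sum_{l=0}^{2M}\nu_{j,l}-M(M+1)-\bar q_j\ln M\Biggr]-\hat\alpha_j^2 .
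\end{equation}

\subsection{Potentials with inverse square tail}

At infinity we assume
\begin{equation}\label{eq:as8}
V=V_\infty+O(r^{-2-\epsilon}),
\end{equation}
and we write $\mu_l=\nu_{\infty,l}$. The Born term in Eq.~\eqref{eq:main} is the convergent integral
\begin{equation}\label{eq:I}
I(k)=\int\bigl[V\,1_{\{d>2/k\}}-V_\infty1_{\{|x|>2/k\}}\bigr]dx .
\end{equation}

Fix $\epsilon'>0$ so small that $2\epsilon'$ is less than $\epsilon$ and less than the distance between any two distinct points of $\{0,1\}\cup\{\mu_l:\mu_l\le2\}$. Put $\eta=\epsilon'/2<1/4$.

In the region $r>R$ the channel $\mu$ of $H_\infty$ has the zero--energy Green function
\begin{equation}\label{eq:G0}
\frac1{2\mu}\Bigl(\frac{r_<}{r_>}\Bigr)^{\mu}\quad(\mu>0),\qquad \ln\frac{r_<}{R}\quad(\mu=0),
\end{equation}
with respect to $r\,dr$. Let $g=O(r^{-2-\beta})$, where $\beta>0$ differs from all $\mu_l$. Applying the kernels \eqref{eq:G0} to $g$ gives a solution of $H_\infty u=g$ of the form
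\begin{equation}\label{eq:expansion}
u=\sum_{\mu_l<\beta}c_l\,r^{-\mu_l}\varphi_{\infty,l}+O(r^{-\beta}).
\end{equation}
Indeed, the finitely many channels with $\mu_l<\beta$ are integrated directly. On the others the kernel has operator norm at most $C(r_</r_>)^{\beta'}$ for some $\beta'>\beta$. Elliptic estimates on dyadic annuli make the remainder bound pointwise and allow it to be differentiated once. Any other bounded solution differs from $u$ by a series in $r^{-\mu_l}\varphi_{\infty,l}$, so it has the same form.

Let $\mathcal Z$ be the space of solutions of $H\psi=0$ that are bounded at infinity. We apply Eq.~\eqref{eq:expansion} repeatedly with $g=(V_\infty-V)\psi$. Each nonzero $\psi\in\mathcal Z$ is then either an eigenfunction with $\psi=O(r^{-1-\epsilon'})$, or a \emph{half--bound state},
\begin{equation}\label{eq:hb}
\psi=r^{-\mu}\varphi(\theta)+O(r^{-\mu-\epsilon'}),\qquad 0\le\mu\le1,\quad L_\infty\varphi=\mu^2\varphi,\quad\varphi\ne0 .
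\end{equation}
We let $N^{\text{hb}}_\mu$ be the dimension of the span of the profiles $\varphi$ that occur for a given $\mu$. The number $N^{\text b}$ counts the eigenvalues of $H$ in $(-\infty,0]$ with multiplicity.

\section{Scattering problem for the conical model \label{sec:model}}

Our comparison operator is $H_\star=-D^2+V_\star$ with real $V_\star\in C^\infty(\Omega)$. We require $H_\star=H_j$ for $r_j<4r_0$ and $H_\star=H_\infty$ for $|x|>R$, where $r_0<1$ is small and $R>2$ is large. We also require
\begin{equation}\label{eq:positive}
\int_{|x|<R'}\bigl(|Du|^2+V_\star|u|^2\bigr)\ge\int V_0|u|^2\qquad(R'\ge R)
\end{equation}
for some nonzero $V_0\ge0$ in $C_c^\infty(\Omega)$. To arrange this, start from any smooth interpolation of the $V_j$ and localize the form with a quadratic partition of unity. The conical pieces are nonnegative on every circle, since $L_j\ge0$. The remaining terms are absorbed by adding to $V_\star$ a large function in $C_c^\infty(\Omega)$. Then decrease $r_0$ and increase $R$.

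Put
\begin{equation}
W=V-V_\star,\qquad v=|W|^{1/2},\qquad w=d^{-1}\min(d,1/d)^\eta .
\end{equation}
Then $|W|\le Cd^{-2}\min(d,1/d)^\epsilon$ and $v\le Cw$.

\subsection{Green functions}

Let $G_j(k)=(H_j-k^2)^{-1}$ and $G_\star(k)=(H_\star-k^2)^{-1}$ for $\Im k>0$. We use the same symbols for the boundary values, so that $G(-k)=G(k)^*$ for real $k$. In the channel $\nu$ the kernel of $G_j$ is $(i\pi/2)J_\nu(kr_<)H^{(1)}_\nu(kr_>)$. The uniform Airy approximation of cylinder functions \cite{Olver} gives
\begin{equation}\label{eq:WKB}
|J_\nu(s)H_\nu^{(1)}(t)|\le C\mathcal A_\nu(s)\mathcal A_\nu(t)\quad(0<s\le t),\qquad
\mathcal A_\nu(s)=\bigl(|s^2-\nu^2|+\nu^{4/3}\bigr)^{-1/4}
\end{equation}
for large $\nu$. For each of the remaining channels this follows from the small-- and large--argument asymptotics, provided that for $\nu=0$ we take $\mathcal A_0(s)^2=\ln(e+1/s)/(1+s)$. In all channels $\int_0^X\mathcal A_\nu^2s\,ds\le C\min(X,X^{2-\eta})$. Taking Hilbert--Schmidt norms channel by channel, we get for $k>0$
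\begin{equation}\label{eq:model-bound}
\|1_{r<s}G_j(\pm k)1_{r<t}\|\le C\,m(s)m(t),\qquad m(s)^2=k^{-2}\min\{ks,(ks)^{2-\eta}\}.
\end{equation}

Choose radial cutoffs $\chi_j$, equal to $1$ for $r_j\le r_0$ and supported in $r_j<2r_0$. Choose a radial $\chi_\infty$, equal to $0$ for $|x|\le R+1$ and to $1$ for $|x|\ge R+2$. Then for every $j$
\begin{equation}\label{eq:glue}
\chi_jG_\star=G_j\chi_j+G_j[H_\star,\chi_j]G_\star .
\end{equation}

\begin{lemma}\label{lem:lap}
The operator $wG_\star(k)w$ is compact and extends norm--continuously to $\Im k\ge0$, including $k=0$. The equation $(H_\star-k^2)u=0$ has no nonzero outgoing solution for real $k\ne0$. For $k=0$ it has no nonzero solution that is bounded at infinity.
\end{lemma}

\begin{proof}
For real $k\neq0$ an outgoing solution is a Hankel series at large $r$. Conservation of flux makes all its coefficients vanish. For $k=0$, the form of $H_\star$ on $\phi u$ equals $\int|\nabla\phi|^2|u|^2$, which tends to zero along logarithmic cutoffs $\phi$. Thus $V_0u=0$ by Eq.~\eqref{eq:positive}. In both cases $u=0$ by unique continuation.

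For the rest we use the compactness argument of Eidus \cite{Eidus}. On $r>R$, each channel $\mu>0$ of $wG_\infty(k)w$ is Hilbert--Schmidt and continuous for $\Im k\ge0$. Its norm is $O(\mu^{-2/3})$, by Eq.~\eqref{eq:WKB} and the maximum principle in $k$. In a channel $\mu=0$ we use instead the Green function with a Dirichlet condition at $r=R$, for which Eq.~\eqref{eq:glue} still holds. That kernel is $O(1+\ln r_<)$ for bounded $k$. At $k=0$ these kernels become those of Eq.~\eqref{eq:G0}.

Near a pole, $wG_j(i)w$ is compact, because its channels are Hilbert--Schmidt with norms $O(1/\nu)$ for large $\nu$. In particular $w^2$ is form bounded relative to $H_\star$. For $u=G_\star(k)wf$ we have
\[
\chi_ju=G_j(i)\bigl(\chi_jwf+(1+k^2)\chi_ju+[H_\star,\chi_j]u\bigr).
\]
Take a sequence along which $k$ converges, $f$ converges weakly and $wu$ is bounded. By ellipticity a subsequence of $u$ converges in $H^1_{\rm loc}(\Omega)$. The last formula and Eq.~\eqref{eq:glue} for $j=\infty$ then show that $wu$ converges in norm.

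If $\|wG_\star w\|$ were unbounded on a bounded set of $k$, this would produce one of the solutions just excluded. Hence it is bounded. The same uniqueness shows that the limit of $wu$ depends only on the limits of $k$ and $f$. This gives compactness and norm continuity.
\end{proof}

Thus $W$ is form compact relative to $H_\star$, and $H=H_\star+W$. For $k>0$ and compactly supported $f$, the Hankel series for $u=G_\star(k)f$ gives, in $L^2(d\theta)$,
\begin{equation}\label{eq:far}
u=\frac{e^{ikr}}{\sqrt r}\bigl(\mathcal F(\theta)+o(1)\bigr),\qquad Du=ik\frac xr u+o(r^{-1/2}),\qquad k\|\mathcal F\|^2=\Im\la f,u\ra .
\end{equation}

We need two identities. For the first, use polar coordinates about any point $x_0$, which may be a pole. Let $F\in C_c^\infty(\mathbb R^2\setminus\{x_0\})$ vanish near the rays from $x_0$ through the other poles. Such $F$ are dense in $L^2$. Let $c=\mathcal TF$ solve the transport equation $-i(2D_r+1/r)c=F$, with $c=0$ near $x_0$. In a gauge with $A_r=0$ along the rays,
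\[
\mathcal TF=\frac i{2\sqrt r}\int_0^rF(s,\theta)\sqrt s\,ds ,
\]
so $\mathcal T$ extends continuously from $L^2_{\rm comp}$ to $L^2_{\rm loc}$. The function $c$ vanishes near the poles, and $c=O(r^{-1/2})$, $H_\star c=O(r^{-5/2})$. Applying $H_\star-k^2$ to $e^{ikr}c$ gives
\begin{equation}\label{eq:transport}
kG_\star(k)e^{ikr}F=e^{ikr}c-G_\star(k)e^{ikr}H_\star c .
\end{equation}
This holds for $\Im k>0$, and then for real $k$ by Lemma~\ref{lem:lap}.

The second is the Morawetz identity \cite{Morawetz}. For a real vector field $X$ vanishing near the poles put $\mathcal D_X=X\cdot D+\frac12\operatorname{div}X$. Integration by parts shows that $[H_\star,\mathcal D_X]$ has the quadratic form
\begin{equation}\label{eq:Morawetz}
Q_X(u)=\int\Bigl[2\sum_{a,b}\partial_aX_b\Re(\overline{D_au}D_bu)
-\bigl(\tfrac12\Delta\operatorname{div}X+X\cdot\nabla V_\star\bigr)|u|^2
+2B\,X\wedge\Im(\bar uDu)\Bigr].
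\end{equation}

The next bound is known for a class of multipolar scalar potentials \cite{Duyckaerts}, and for solenoids no three of which are collinear (see Ref.~\cite{YZ} and the work of Yang cited there). We need it for general $H_\star$.

\begin{lemma}\label{lem:nontrap}
Let $w_0=\la x\ra^{-1-\eta}$. Then $\|w_0G_\star(k)w_0\|\le C/k$ for $k\ge1$.
\end{lemma}

\begin{proof}
Suppose not. Then there are sequences $k\to\infty$ and $f\in C_c^\infty(\Omega)$ such that $\|f/w_0\|\to0$, while $u=kG_\star(k)f$ has $\|w_0u\|=1$. Put $\phi_k=1-\zeta(kd)$. Testing the equation against $w_0^2\phi_k^2u$ gives $\|w_0\phi_kDu\|\le Ck$.

First, no wave converges on a pole. Equation~\eqref{eq:transport}, with $-k$ in place of $k$, gives
\[
\la e^{-ikr}F,u\ra=-\la e^{-ikr}c,f\ra+k^{-1}\la e^{-ikr}H_\star c,u\ra\to0 .
\]
By density, $e^{ikr_j}u\to0$ weakly in $L^2_{\rm loc}$ for each pole.

Next put $\tilde u(y)=k^{-1/2}u(x_j+y/k)$. Equations~\eqref{eq:model-bound} and \eqref{eq:glue} give
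\begin{equation}\label{eq:Morrey}
\int_{|y|<M}|\tilde u|^2dy\le CM\qquad(1\le M\le kr_0).
\end{equation}
The part of $\tilde u$ that comes from $kG_j\chi_jf$ tends to zero in $L^2_{\rm loc}$. In a fixed channel, the other part is $J_\nu(|y|)$ times
\[
\frac{i\pi}{2\sqrt k}\bigl\la\overline{H^{(1)}_\nu(kr)}\varphi_{j,l},[H_\star,\chi_j]u\bigr\ra
=\bigl\la e^{-ikr}(F_l+O(1/k)),u\bigr\ra\to0 ,
\]
where $F_l$ is a fixed function supported in an annulus. By its equation, $\tilde u$ is precompact in $H^1_{\rm loc}(\mathbb R^2\setminus\{0\})$. Therefore it tends to zero there. Together with Eq.~\eqref{eq:Morrey}, this also gives $\int_{1<|y|<kr_0}|y|^{-3}|\tilde u|^2dy\to0$.

Now take $X=\phi_k\nabla\la x\ra$. Equation~\eqref{eq:far} supplies the boundary term at infinity, and
\[
Q_X(u)=2\Re\la kf,\mathcal D_Xu\ra+2k\Im\la kf,u\ra=o(k^2).
\]
The terms of $Q_X$ with a derivative on $\phi_k$ are bounded by $Ck^2\|\tilde u\|^2_{H^1(1<|y|<2)}$, summed over the poles. Near a pole, the term with $\nabla V_\star$ is bounded by $Ck^2\int_{1<|y|<kr_0}|y|^{-3}|\tilde u|^2$. Both are $o(k^2)$. The magnetic term is $O(k)$, and the other terms with $|u|^2$ are $O(1)$. The Hessian of $\la x\ra$ is at least $\la x\ra^{-3}$, so
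\[
\int\la x\ra^{-3}\phi_k|Du|^2=o(k^2).
\]
Testing the equation against $\phi^2u$, with $\phi\in C_c^\infty(\Omega)$, now shows that $u\to0$ in $L^2_{\rm loc}(\Omega)$. Also $\|[H_\star,\chi_j]u\|=o(k)$. Summing Eq.~\eqref{eq:model-bound} over dyadic annuli gives $\|w_0G_jw_0\|\le C/k$. Hence Eq.~\eqref{eq:glue} yields $\|w_0\chi_ju\|\to0$ for all $j$. This contradicts $\|w_0u\|=1$.
\end{proof}

For each $k_0>0$ it follows that
\begin{equation}\label{eq:star-bound}
\|1_{d<s}G_\star(k)1_{d<t}\|\le C\,m(s)m(t)\qquad(k\ge k_0).
\end{equation}
To see this, note that $[H_\star,\chi_j]$ is supported in a fixed compact set $K\subset\Omega$ and costs a factor $Ck$, by the interior elliptic estimate. Equations~\eqref{eq:model-bound}, \eqref{eq:glue} and Lemma~\ref{lem:nontrap} first give $\|1_{d<s}G_\star(\pm k)1_K\|\le Cm(s)m(1)$. Inserting the adjoint of this bound in Eq.~\eqref{eq:glue} gives Eq.~\eqref{eq:star-bound}.

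For $k\le1$ and $s,t\ge1$, the same two steps with Lemma~\ref{lem:lap} give Eq.~\eqref{eq:star-bound} with the extra factor $m(1)^2=k^{-\eta}$. Dyadic summation of Eq.~\eqref{eq:star-bound} yields
\begin{equation}\label{eq:T-small}
\|wG_\star(k)w\|\le Ck^{-2\eta}\quad(k\ge1),\qquad
\|1_{|x|<s}G_\star(k)w\|\le C_k\sqrt s\quad(k>0,\ s\ge1).
\end{equation}

\subsection{Local density of states}

Let $E(k)=\pi^{-1}\Im G_\star(k)$ be the spectral density of $H_\star$ with respect to $\lambda=k^2$. Its kernel $E(x,x';k)$ solves the homogeneous equation in both variables. It is therefore smooth in $\Omega\times\Omega$, and by Lemma~\ref{lem:lap} it is continuous in $k\ge0$ together with its spatial derivatives. We write $e(x;k)=E(x,x;k)\ge0$ and note that $e(x;0)=0$.

\begin{lemma}\label{lem:density}
(a) For all $k>0$ we have $e\le C(d^{2\eta}+d^{-2\eta})$. For $k\ge1$ we have $e\le C[1+(kd)^{-\eta}]$.

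(b) For every $x_0$, the kernel $E(x_0+y/k,x_0+y'/k;k)$ converges in $C^\infty_{\rm loc}$ as $k\to\infty$. If $x_0$ is a pole, this holds on $y,y'\neq0$. Moreover $e(x;k)\to1/4\pi$ for $x\in\Omega$.
\end{lemma}

\begin{proof}
For $x\in\Omega$ put
\[
\Gamma_x(x')=\frac i4H_0^{(1)}(k|x'-x|)\exp\Bigl(i\int_x^{x'}A\Bigr),
\]
with the integral taken along the segment. Let $\chi$ be a radial cutoff about $x$ in a disc free of poles. In the gauge that removes the exponential, $A$ has no radial component. Hence $(H_\star-k^2)\chi\Gamma_x$ is the Dirac mass at $x$ minus a function
\begin{equation}\label{eq:gx}
g_x=\sqrt k\,e^{ik|x'-x|}\bigl(F+O_{L^2}(1/k)\bigr),
\end{equation}
where $F$ does not depend on $k$. Every solution in the disc obeys $u(x)=\la g_x,u\ra$, and so $E(x,x';k)=\la g_x,E(k)g_{x'}\ra$.

(a) Rescale the disc of radius $d(x)/2$ about $x$ to unit size. The rescaled $V_\star$ and $B$ are bounded with their derivatives, uniformly in $x$. We use Eq.~\eqref{eq:gx} if $kd\ge1$ and the interior elliptic estimate otherwise. In both cases $u(x)$ is represented by a function $g_x$ supported in the disc, with $\|g_x\|^2\le C(k/d+d^{-2})$.

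For $k\ge1$ the claim now follows from Eq.~\eqref{eq:star-bound}. For $k\le1$ and $d\le1/k$, Lemma~\ref{lem:lap} gives $e\le Cd^{-2}w^{-2}$. For $k\le1$ and $d\ge1/k$, the low--energy form of Eq.~\eqref{eq:star-bound} gives $e\le Ck^{-\eta}\le Cd^\eta$.

(b) Let $x=x_0+y/k$, and let $r$ be the distance from $x_0$. If $x_0\in\Omega$, then Eq.~\eqref{eq:gx} takes the form $g_x=\sqrt k\,e^{ikr}(F_y+o(1))$ in $L^2$. If $x_0=x_j$, use $\chi_jG_j(\cdot,x;k)$ in place of $\chi\Gamma_x$. Scaling and the far--field form of $G_j(\cdot,y;1)$ show that $g_x$ again has this form.

By Eq.~\eqref{eq:transport}, Lemma~\ref{lem:nontrap} and density, $ke^{-ikr}G_\star(k)e^{ikr}F\to\mathcal TF$ in $L^2_{\rm loc}$ for all $F\in L^2_{\rm comp}$. So the rescaled kernel tends to
\[
\frac1{2\pi i}\bigl(\la F_y,\mathcal TF_{y'}\ra-\la\mathcal TF_y,F_{y'}\ra\bigr).
\]
Part (a) and ellipticity upgrade this to convergence in $C^\infty_{\rm loc}$. For $x_0\in\Omega$ and $y=y'=0$ the gauge factors cancel. The limit is then the same as for $-\Delta$, namely $1/4\pi$.
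\end{proof}

\subsection{Decomposition of the phase shift}

By Lemma~\ref{lem:density}(a), the operators $vG_\star(i)$ and $\la x\ra^{-2}G_\star(i)$ are Hilbert--Schmidt. So is $\la x\ra^{-2}G_\infty(i)$, by the same argument based on Eq.~\eqref{eq:model-bound}. It follows that the resolvent difference of $H$ and $H_\star$ is of trace class.

Put $Z=G_\star(i)-G_\infty(i)$. We have $G(i)=\int_0^\infty e^{-t}\cos(t\sqrt H)\,dt$ for both operators. Finite propagation speed and ellipticity show that $\|Z(x,\cdot)\|_{L^2}$ decays exponentially in $|x|$. Thus $\la x\ra^2Z$ is Hilbert--Schmidt, and $G_\star(i)^2-G_\infty(i)^2=G_\star(i)Z+ZG_\infty(i)$ is of trace class. The same holds at any negative energy. Therefore $\delta$ exists, and
\begin{equation}\label{eq:split}
-\delta(k)/\pi=\xi_\star(k)+\xi_W(k),\qquad \xi_\star(k)=\xi(k^2;H_\star,H_\infty),\quad\xi_W(k)=\xi(k^2;H,H_\star).
\end{equation}

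\begin{lemma}\label{lem:star0}
$\xi_\star(k)\to0$ as $k\to0$.
\end{lemma}

\begin{proof}
Decouple the operators on the circle $|x|=R_1=R+1$ by a Dirichlet or a Neumann condition. This changes the resolvent by a trace class operator of definite sign \cite{Birman}. Hence
\[
\xi(k^2;H_\star^{\rm Neu},H_\infty)\le\xi_\star(k)\le\xi(k^2;H_\star^{\rm Dir},H_\infty).
\]
The decoupled versions of $H_\star$ and $H_\infty$ have the same exterior part. Their spectral shift is therefore the difference of the interior counting functions. For small $k$ the interior part of $H_\star$ has no eigenvalue below $k^2$, by Eq.~\eqref{eq:positive} and unique continuation. The interior part of $H_\infty$ has only one Neumann zero mode in each channel $\mu=0$.

Decoupling $H_\infty$ is a rank one perturbation in each channel. Its spectral shift lies in $[0,1]$ in the Dirichlet case and in $[-1,0]$ in the Neumann case. Modulo $1$ it equals $-\pi^{-1}\arctan t_\mu$, where $t_\mu=J_\mu/Y_\mu$ or $J'_\mu/Y'_\mu$, respectively, evaluated at $kR_1$. For small $k$ the sign of $t_\mu$ fixes the integer. It is $-1$ in the Neumann channels with $\mu=0$, where it cancels the zero modes, and $0$ otherwise. So both bounds have the form $-\pi^{-1}\sum_l\arctan t_{\mu_l}$, which tends to zero.
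\end{proof}

For $\xi_W$ we use a formula of Gesztesy and Makarov \cite{GM}, as extended by Pushnitski \cite{Push}. Let $\sigma=\operatorname{sgn}W$, with $\sigma=1$ where $W=0$, and let $T(k)=vG_\star(k)v$. For self--adjoint $Y$ with $Y-\sigma$ compact, let $\ind Y$ be the index of the pair of negative spectral projections of $Y$ and $\sigma$. This is the number of negative eigenvalues of $Y$, counted relative to $\sigma$. It is nonincreasing in $Y$ and locally constant at invertible $Y$. A finite rank perturbation changes it by at most the rank. It is invariant under congruence by an invertible operator of the form identity plus compact.

The formula requires that $v(H_\star+1)^{-1/2}$ be compact, that $v1_{[0,\lambda]}(H_\star)$ be Hilbert--Schmidt, and that the resolvent difference be of trace class. We have checked all three. It states that, for almost all real $\lambda=k^2$,
\begin{equation}\label{eq:index}
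\xi(\lambda;H,H_\star)=\frac1\pi\int_{-\infty}^\infty\frac{dt}{1+t^2}\,\ind\bigl(\sigma+\Re T(k)+t\Im T(k)\bigr).
\end{equation}

\begin{lemma}\label{lem:cont}
For every $k_0\ge0$, the limit $k\to k_0$ along positive $k$ may be taken under the integral \eqref{eq:index} whenever the integrand converges for almost all $t$. The function $\xi_W$ is continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
The operator $\Im T\ge0$ is norm continuous on $[0,\infty)$. Its trace $\pi\int|W|e\,dx$ is continuous by Lemma~\ref{lem:density}(a). Hence it is continuous in trace norm. Let $\tau_1,\tau_2,\dots$ be its eigenvalues. For bounded $k$ the modulus of the index is at most $C+\#\{l:|t|\tau_l>1/2\}$. So the region $|t|>M$ contributes at most $C/M+C\sum_l\min(\tau_l,1/M)$. This tends to zero as $M\to\infty$, uniformly for bounded $k$, which proves the first claim.

Let $k>0$ and $(\sigma+T(k))h=0$. Then $\Im\la h,Th\ra=0$, and $u=-G_\star(k)vh$ solves $(H-k^2)u=0$. By Eqs.~\eqref{eq:far}, \eqref{eq:T-small} and density,
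\[
\lim_{s\to\infty}\frac1s\int_{|x|<s}|u|^2=\frac1k\Im\la h,Th\ra=0 .
\]
The Rellich--Kato theorem \cite{Kato} states that such a solution vanishes near infinity if $B=0$ and $V=O(r^{-2})$ there. By unique continuation $u=0$, and so $h=\sigma vu=0$.

Thus $\sigma+\Re T+t\Im T$ is invertible at $t=i$. By the analytic Fredholm theorem it is invertible outside a discrete set of $t$. At all other real $t$ the integrand is locally constant in $k$.
\end{proof}

\section{Scattering problem in the short--wavelength limit \label{sec:short}}

\begin{theorem}\label{th:short}
Under the assumptions of Sec.~\ref{sec:notation}, $\delta$ is continuous on $(0,\infty)$, and
\begin{equation}\label{eq:delta-short}
\delta(k)=-\frac{I(k)}4-\frac\pi2\Biggl(\sum_{j=1}^n\str_j-\str_\infty\Biggr)+o(1),\qquad k\to\infty .
\end{equation}
\end{theorem}

\begin{proof}
The heat trace determines only an average of $\xi_\star$. We first exclude oscillations, such as those that waves travelling between the poles might produce.

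\emph{Step 1: $\xi_\star'(k)$ has a finite limit.} We use a trace identity based on dilations, in the spirit of Robert \cite{Robert}. Take $X=[1-\zeta(d/\tau)]x$ with small $\tau>0$, and put $C_\star=[H_\star,\mathcal D_X]-2H_\star$. By Eq.~\eqref{eq:Morawetz}, this differential operator vanishes for $|x|>R$. It equals $-2H_\star$ for $d<\tau$ and has order at most one for $d>2\tau$. Define $C_\infty$ in the same way from $H_\infty$, with $|x|$ in place of $d$. Let $\tr$ denote the integral of a kernel over the diagonal.

Let $f\in C_c^\infty(0,\infty)$. If $X$ is multiplied by $\zeta(|x|/M)$, then $\tr[H_\star,\mathcal D_X]f(H_\star)=0$ by cyclicity, and likewise for $H_\infty$. Subtract the two identities and let $M\to\infty$. By finite propagation speed, the kernel of $f(H_\star)-f(H_\infty)$ and its derivatives decay faster than any power along the diagonal. The terms at $|x|\sim M$ therefore cancel in the limit, and
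\[
2\Tr[H_\star f(H_\star)-H_\infty f(H_\infty)]+\tr C_\star f(H_\star)-\tr C_\infty f(H_\infty)=0 .
\]
By Eq.~\eqref{eq:Krein} this means
\begin{equation}\label{eq:virial}
k\,\xi_\star'(k)=\tr C_\star E(k)-\tr C_\infty E_\infty(k),
\end{equation}
where $E_\infty$ is the spectral density of $H_\infty$. The right side is continuous, so $\xi_\star\in C^1(0,\infty)$. With Lemma~\ref{lem:cont}, this proves that $\delta$ is continuous.

Equation~\eqref{eq:virial} holds for all $k$ and all small $\tau$, so we may set $\tau=1/k$ for large $k$. The last term is then constant, by scaling. In the region $d>r_0$, the diagonal of $k^{-1}C_\star E$ is bounded and converges pointwise, by Lemma~\ref{lem:density}.

In the disc $r_j<r_0$, split $x=(x-x_j)+x_j$ in $X$ and put $y=k(x-x_j)$. Then $C_\star=k^2C'+k^3C''$, where $C'$ and $C''$ are differential operators in $y$ that do not depend on $k$. For $|y|<1$ we have $C'=-2H_j$ and $C''=0$. For $|y|>2$ we have $C'=0$ and $C''=-x_j\cdot\nabla V_j=O(|y|^{-3})$. Let $\tilde E$ be the rescaled kernel. The contribution of the disc to $k^{-1}\tr C_\star E$ is
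\[
\int_{|y|<kr_0}\bigl[(k^{-1}C'+C'')\tilde E\bigr](y,y)\,dy .
\]
It converges by Lemma~\ref{lem:density} and dominated convergence. This completes Step 1.

Extend $\xi_\star$ to an odd function on $\mathbb R$. It is continuous by Lemma~\ref{lem:star0}. For any even Schwartz function $\beta$ with $\int\beta=1$, Step 1 and dominated convergence give
\begin{equation}\label{eq:Tauber}
\xi_\star(k)-(\beta*\xi_\star)(k)\to\xi_\star'(\infty)\int p\,\beta(p)\,dp=0 .
\end{equation}

\emph{Step 2: the form of the asymptotics.} Put $\chi_0=1-\chi_\infty-\sum_{j=1}^n\chi_j$. Let $h$ be an even Schwartz function whose Fourier transform is supported in a small interval $(-t_0,t_0)$, with $t_0<r_0/2$. By finite propagation speed, $h(\sqrt{H_\star})(x,x)$ depends only on the coefficients within distance $t_0$ of $x$. Hence
\begin{equation}\label{eq:local}
\int_0^\infty h'\xi_\star\,dp=\Tr\chi_0h(\sqrt{H_\star})+\sum_{j=1}^n\Tr\chi_jh(\sqrt{H_j})-\Tr(1-\chi_\infty)h(\sqrt{H_\infty}).
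\end{equation}
Take $h(p)=\beta(k-p)+\beta(k+p)$, where $\hat\beta\in C_c^\infty(-t_0,t_0)$. The left side becomes $-(\beta*\xi_\star)'(k)$. If the cutoff is compactly supported at distance at least $r_0$ from the singularities, the Hadamard parametrix \cite{Hormander} gives the standard expansion
\begin{equation}\label{eq:Weyl}
c_1k+c_2+c_3/k+O(k^{-2})
\end{equation}
for such a trace. This covers the first term on the right.

Each of the other terms equals $(\beta*\varrho_\chi)(k)$, where $\chi$ is the radial cutoff in that term and
\[
\varrho_\chi(p)=|p|\int_0^\infty\chi(r)\sum_lJ_{\nu_{j,l}}(|p|r)^2\,r\,dr .
\]
This function is polynomially bounded. The substitution $s=|p|r$ shows that $(p\varrho_\chi)'=\varrho_{-r\chi'}$. The cutoff $-r\chi'$ avoids the singularity, so $[\beta*(p\varrho_\chi)]'$ has the form \eqref{eq:Weyl}. We integrate this and use the identity
\[
k\,(\beta*\varrho_\chi)=\beta*(p\varrho_\chi)+(p\beta)*\varrho_\chi .
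\]
The function $p\beta$ satisfies the same support condition as $\beta$, so the identity can be iterated. It shows that $\beta*\varrho_\chi$ is a linear combination of $k$, $1$, $k^{-1}\ln k$ and $k^{-1}$, up to $O(k^{-2}\ln k)$. Integrating once more and using Eq.~\eqref{eq:Tauber}, we obtain
\begin{equation}\label{eq:form}
\xi_\star(k)=b_4k^2+b_3k+b_2\ln^2k+b_1\ln k+b_0+o(1).
\end{equation}

\emph{Step 3: the coefficients.} As $t\to0$, Eq.~\eqref{eq:local} holds for $h=e^{-tp^2}$ up to $O(t^\infty)$. Indeed, every term is a tempered distribution in $h$, and cutting off $\hat h$ changes $h$ by $O(t^\infty)$ in the Schwartz topology. Away from the poles the diagonal of the heat kernel is $(4\pi t)^{-1}[1-tV_\star+O(t^2)]$.

For a conical term we follow Cheeger's method \cite{Cheeger} and drop the index $j$. Weber's formula \cite{Watson}, with the modified Bessel functions $I_\nu$, gives
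\[
\Tr\chi e^{-tH_j}-\frac1{4\pi t}\int\chi\,dx=\frac12\int_0^\infty\chi(\sqrt{2tz})\,g(z)\,dz,\qquad g(z)=e^{-z}\sum_lI_{\nu_l}(z)-1 .
\]
The expansion of the heat kernel at $r=1$ shows that $g(z)=-\bar q/2z+O(z^{-2})$. Put $g_0=\lim_{M\to\infty}\bigl[\int_0^Mg\,dz+\frac12\bar q\ln M\bigr]$. The right side above is then
\begin{equation}\label{eq:cone-heat}
\frac{g_0}2-\frac1{4\pi}\int_{r>\sqrt{2t}}\chi V_j\,dx+o(1).
\end{equation}

To find $g_0$ we use $\int_0^\infty e^{-z\cosh s}I_\nu(z)\,dz=e^{-\nu s}/\sinh s$, which gives
\[
\int_0^\infty e^{-z(\cosh s-1)}g(z)\,dz=\frac1{\sinh s}\Bigl[\sum_le^{-s\nu_l}-\sum_{m\in\mathbb Z}e^{-s|m|}\Bigr].
\]
As $s\to0$ the left side is $g_0+\frac12\bar q\,[\ln(s^2/2)+\gamma]+o(1)$, where $\gamma$ is Euler's constant. By Eq.~\eqref{eq:Hill},
\[
e^{-s\nu_{2m-1}}+e^{-s\nu_{2m}}-2e^{-sm}
=e^{-sm}\bigl[-s(\nu_{2m-1}+\nu_{2m}-2m)+s^2\hat\alpha^2+O(s^2/m+s^3)\bigr].
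\]
So the right side is $-\str+\bar q\,(\gamma+\ln s)+o(1)$. Hence $g_0=-\str+\frac12\bar q\,(\gamma+\ln2)$.

Put $k_t=(te^\gamma)^{-1/2}$. Expression \eqref{eq:cone-heat} becomes $-\str/2-(4\pi)^{-1}\int_{r>2/k_t}\chi V_j\,dx+o(1)$. In Eq.~\eqref{eq:local} the terms of order $1/t$ cancel, and we are left with
\[
\int_0^\infty\xi_\star(\sqrt\lambda)\,te^{-t\lambda}d\lambda=\frac{I_\star(k_t)}{4\pi}+\frac12\Biggl(\sum_{j=1}^n\str_j-\str_\infty\Biggr)+o(1).
\]
Here $I_\star$ is the integral \eqref{eq:I} for $V_\star$, which is affine in $\ln k$ for large $k$. The mean of $\ln k$ with the weight $te^{-t\lambda}d\lambda$ is exactly $\ln k_t$. Comparison with Eq.~\eqref{eq:form} gives $b_4=b_3=b_2=0$ and
\begin{equation}\label{eq:xi-star}
\xi_\star(k)=\frac{I_\star(k)}{4\pi}+\frac12\Biggl(\sum_{j=1}^n\str_j-\str_\infty\Biggr)+o(1).
\end{equation}

\emph{Step 4: the perturbation $W$.} By Eq.~\eqref{eq:T-small}, $\tau=\|T(k)\|$ tends to zero. By Lemma~\ref{lem:density}(a), the trace of $Y=\Im T(k)$ stays bounded. By monotonicity, $\xi_W$ lies between the two values of the integral \eqref{eq:index} obtained on replacing $\Re T$ by $\pm\tau$.

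The function $t\mapsto\ind(\sigma\pm\tau+tY)$ vanishes at $t=0$. It drops by one at $t=-1/c$ for each nonzero eigenvalue $c$ of $Y^{1/2}(\sigma\pm\tau)^{-1}Y^{1/2}$. The two values are therefore
\[
\frac1\pi\Tr\arctan\bigl[Y^{1/2}(\sigma\pm\tau)^{-1}Y^{1/2}\bigr]=\frac1\pi\Tr\sigma Y+O(\tau)=\int We\,dx+O(\tau).
\]
By Lemma~\ref{lem:density}, $\xi_W(k)\to(4\pi)^{-1}\int W$. Since $I(k)-I_\star(k)\to\int W$, Eqs.~\eqref{eq:split} and \eqref{eq:xi-star} give Eq.~\eqref{eq:delta-short}.
\end{proof}

\section{The Levinson theorem \label{sec:proof}}

\begin{theorem}\label{th:Levinson}
Under the assumptions of Sec.~\ref{sec:notation}, $N^{\text b}$ is finite and
\begin{equation}\label{eq:delta0}
\delta(0)=\lim_{k\to0}\delta(k)=\pi\Biggl(N^{\text b}+\sum_{0\le\mu\le1}\mu N_\mu^{\text{hb}}\Biggr).
\end{equation}
Consequently the Levinson relation \eqref{eq:main} holds.
\end{theorem}

The proof in Ref.~\cite{JNW} expands the resolvent at the threshold, which requires fast decay of $W$. We need $T(k)$ only on a finite--dimensional space, where it can be found from trial functions.

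Let $(\sigma+T(0))h=0$. Then $\psi=-G_\star(0)vh$ solves $H\psi=0$, and $h=\sigma v\psi$. Since $w\psi\in L^2$, ellipticity gives $\psi=O(r^\eta)$ and $W\psi=O(r^{-2-\epsilon'})$. Equations~\eqref{eq:glue} and \eqref{eq:expansion} then show that $\psi$ is bounded at infinity. Conversely, if $\psi\in\mathcal Z$, then $\psi+G_\star(0)W\psi=0$ by Lemma~\ref{lem:lap}. Thus $\psi\mapsto\sigma v\psi$ is an isomorphism from $\mathcal Z$ onto $\ker(\sigma+T(0))$, which has finite dimension.

Choose a basis $\psi_a$ of $\mathcal Z$ that consists of orthonormal eigenfunctions and of half--bound states with exponents $\mu_a$ and orthonormal profiles $\varphi_a$. For an eigenfunction put $\mu_a=1$ and $\varphi_a=0$. Let $h_a=\sigma v\psi_a$, and define the scales
\[
\omega_a^2=\begin{cases}
1/|\ln k|,&\mu_a=0,\\
k^{2\mu_a},&0<\mu_a<1,\\
k^2|\ln k|,&\mu_a=1,\ \psi_a\text{ half--bound},\\
k^2,&\psi_a\text{ an eigenfunction}.
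\end{cases}
\]

\begin{lemma}\label{lem:threshold}
Let $P(k)=T(k)-T(0)$. There are constants $C_a>0$ such that, as $k\to0^+$,
\begin{equation}\label{eq:matrix}
\|P(\pm k)h_a\|=o(\omega_a),\qquad
\la h_a,P(\pm k)h_b\ra=\omega_a\omega_b\bigl[-C_ae^{\mp i\pi\mu_a}\delta_{ab}+o(1)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
We treat $+k$; for $-k$ one conjugates the Hankel functions below. For a half--bound state put
\[
\hh_a(r)=\frac{H^{(1)}_{\mu_a}(kr)}{H^{(1)}_{\mu_a}(k)},\qquad
z_a=(\hh_a-r^{-\mu_a})\varphi_a,\qquad
y_a(r)=\frac{r^{\mu_a}-r^{-\mu_a}}{2\mu_a},
\]
with $y_a=\ln r$ if $\mu_a=0$. The series for the Hankel function shows that, for $r\ge2$,
\begin{equation}\label{eq:z}
\omega_a^{-2}z_a\to-C_ae^{-i\pi\mu_a}y_a\varphi_a\quad\text{in }C^1_{\rm loc},\qquad
|z_a|\le C\omega_a^2\,y_a\bigl(\min(r,1/k)\bigr).
\end{equation}
Here $C_a=2^{1-2\mu_a}\Gamma(1-\mu_a)/\Gamma(\mu_a)$ for $0<\mu_a<1$, and $C_a=1$ otherwise. For an eigenfunction put $z_a=0$ and $C_a=1$.

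Write $\psi_a=\chi_\infty r^{-\mu_a}\varphi_a+\tilde\psi_a$, so that $\tilde\psi_a=O(r^{-\mu_a-\epsilon'})$. Put $f_a=H_\star\psi_a=-vh_a=O(r^{-2-\epsilon-\mu_a})$. With $\zeta=\zeta(kr)$, take the trial function
\[
\psi_a^+=\chi_\infty\hh_a\varphi_a+\zeta\tilde\psi_a=\psi_a+\chi_\infty z_a-(1-\zeta)\tilde\psi_a .
\]
It is $O(r^{-\mu_a})$ for $R\le r\le2/k$ and $O(\omega_a)$ for $r\ge1/k$. It satisfies $(H_\star-k^2)\psi_a^+=f_a+g_a^+$, where
\[
g_a^+=[H_\star,\chi_\infty]z_a-(1-\zeta)f_a+[H_\star,\zeta]\tilde\psi_a-k^2\zeta\tilde\psi_a .
\]
Direct integration gives $\|g_a^+/w\|=O(\omega_a^2+k^{\mu_a+\eta})=o(\omega_a)$. Let $\psi_a^-$ and $g_a^-$ be the corresponding functions for $-k$. The trial functions are exactly outgoing or incoming, so Lemma~\ref{lem:lap} gives
\begin{equation}\label{eq:trial}
G_\star(\pm k)f_a=\psi_a^\pm-G_\star(\pm k)g_a^\pm .
\end{equation}
By Eq.~\eqref{eq:z}, $\|w(\psi_a^\pm-\psi_a)\|=o(\omega_a)$. Since $G_\star(0)f_a=\psi_a$, the first estimate in Eq.~\eqref{eq:matrix} follows.

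Using Eq.~\eqref{eq:trial} on both sides of the Green operator, we get
\[
\la h_a,P(k)h_b\ra=\la f_a,\psi_b^+-\psi_b\ra-\la\psi_a^-,g_b^+\ra+\la g_a^-,G_\star(k)g_b^+\ra .
\]
The last term is $o(\omega_a\omega_b)$ by Lemma~\ref{lem:lap}. The terms that contain $1-\zeta$ or $[H_\star,\zeta]$ are supported in $r\ge1/k$ and are $O(\omega_ak^{\mu_b+\epsilon'})$. Thus
\begin{equation}\label{eq:three}
\la h_a,P(k)h_b\ra=\la f_a,\chi_\infty z_b\ra-\la\psi_a^-,[H_\star,\chi_\infty]z_b\ra+k^2\la\psi_a^-,\zeta\tilde\psi_b\ra+o(\omega_a\omega_b).
\end{equation}

The third term is $O(k^2+k^{\mu_a+\mu_b+\eta})$. This is $o(\omega_a\omega_b)$ unless both states are eigenfunctions. In that case the term equals $k^2(\delta_{ab}+o(1))$, as required.

It remains to treat the first two terms. Since $P(-k)=P(k)^*$, we may assume $\omega_b\le\omega_a$. Both terms vanish if $\psi_b$ is an eigenfunction, so let both states be half--bound.

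If $\mu_a<\mu_b$, then $y_b(\min(r,1/k))\le Cr^{\mu_a+\epsilon'}k^{\mu_a+\epsilon'-\mu_b}$. The two terms are $O(\omega_b^2k^{\mu_a+\epsilon'-\mu_b})=o(\omega_a\omega_b)$.

If $\mu_a=\mu_b$, divide by $\omega_b^2$ and use Eq.~\eqref{eq:z} with dominated convergence. The limit is $-C_be^{-i\pi\mu_b}$ times
\[
\la H_\star\psi_a,\chi_\infty y_b\varphi_b\ra-\la\psi_a,H_\star(\chi_\infty y_b\varphi_b)\ra
=\lim_{r\to\infty}r\int\bigl(\bar\psi_a\,y_b'-y_b\,\partial_r\bar\psi_a\bigr)\varphi_b\,d\theta=\delta_{ab},
\]
by Green's formula and Eq.~\eqref{eq:hb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Levinson}]
Put $Y_0=\sigma+T(0)$, and let $K$ be a compact self--adjoint operator of small norm. Block diagonalization shows that $\ind(Y_0+K)-\ind Y_0$ is the number of negative eigenvalues of the Schur complement on $\ker Y_0$. That complement is the form
\begin{equation}\label{eq:Schur}
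\la h,Kh'\ra+O(\|Kh\|\,\|Kh'\|).
\end{equation}

First take $K=P(i\kappa)$ with small $\kappa>0$. Then $K\le0$, so $\|Kh\|^2\le\|K\|\,|\la h,Kh\ra|$. Moreover $\la h,Kh\ra<0$ for nonzero $h\in\ker Y_0$, by the spectral theorem and because $vh\ne0$. Hence the form \eqref{eq:Schur} is negative definite.

At negative energy, Eq.~\eqref{eq:index} says that $-\ind(Y_0+K)$ is the number of eigenvalues of $H$ below $-\kappa^2$. So the number $N_-$ of negative eigenvalues is finite, and
\[
\ind Y_0=-N_--\dim\mathcal Z .
\]

Next take $K=\Re P(k)+t\Im P(k)$, with $t$ fixed and $k\to0^+$. In the basis $h_a/\omega_a$, Lemma~\ref{lem:threshold} shows that the form \eqref{eq:Schur} tends to the diagonal matrix with entries
\[
C_a\,(t\sin\pi\mu_a-\cos\pi\mu_a).
\]
This matrix is invertible for all but finitely many $t$. With respect to $dt/[\pi(1+t^2)]$, its $a$-th entry is negative on a set of measure $1-\mu_a$. By Lemma~\ref{lem:cont},
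\[
\lim_{k\to0}\xi_W(k)=\ind Y_0+\sum_a(1-\mu_a)=-N_--\sum_a\mu_a .
\]
Each zero--energy eigenfunction has $\mu_a=1$. Lemma~\ref{lem:star0} and Eq.~\eqref{eq:split} now give Eq.~\eqref{eq:delta0}. Together with Theorem~\ref{th:short}, this proves Eq.~\eqref{eq:main}.
\end{proof}

We illustrate the result with four special cases.

\emph{Central potentials.} Take one pole at the origin, $A=0$, and constant $q_1$ and $q_\infty$. Then
\[
\str_1-\str_\infty=\lim_{M\to\infty}\Biggl[\sum_{|m|\le M}\Bigl(\sqrt{m^2+q_1}-\sqrt{m^2+q_\infty}\Bigr)-(q_1-q_\infty)\ln M\Biggr].
\]
The sum of Eq.~\eqref{eq:SIM} over $m$ diverges unless $q_1=q_\infty$. Equation~\eqref{eq:main} is its renormalized form, with half--bound states included. It remains valid under any noncentral perturbation that respects Eqs.~\eqref{eq:as0} and \eqref{eq:as8}.

\emph{Regular potentials.} Let $A=0$ and $|V|\le C\la x\ra^{-2-\epsilon}$. Then
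\[
\delta(0)-\delta(\infty)=\pi\bigl(N^{\text b}+N_1^{\text{hb}}\bigr)+\frac14\int V\,dx .
\]
This is the relation of Refs.~\cite{BGD,ANRR}, here obtained for every integrable power decay.

\emph{Several solenoids.} Let $V=0$ and $B=0$ in $\Omega$, so that $\alpha_\infty=\sum_j\alpha_j$ and $\str_j=\hat\alpha_j(1-\hat\alpha_j)$. The logarithmic cutoff argument of Lemma~\ref{lem:lap} shows that $D\psi=0$ for $\psi\in\mathcal Z$. Hence only $\mu=0$ can occur, and
\[
\delta(0)-\delta(\infty)=\frac\pi2\Biggl[\sum_{j=1}^n\hat\alpha_j(1-\hat\alpha_j)-\hat\alpha_\infty(1-\hat\alpha_\infty)\Biggr].
\]
This holds for any total flux and any positions, collinear ones included.

\emph{Several repulsive centres.} Let $A=0$ and $V=\sum_jq_j/r_j^2$ with constants $q_j>0$. Then $q_\infty=\sum_jq_j$, and the correction to the tail is $O(r^{-3})$. There are no bound or half--bound states, and $I(k)\to0$. Hence
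\[
\delta(0)-\delta(\infty)=\frac\pi2\Biggl[\sum_{j=1}^n\str(q_j)-\str(q_\infty)\Biggr],\quad
\str(q)=\sqrt q+\gamma q+\sum_{m\ge1}\Bigl(2\sqrt{m^2+q}-2m-\frac qm\Bigr).
\]

\section{Conclusion \label{sec:conclusion}}

The 2D Levinson theorem for inverse square potentials does not require a partial wave expansion. At short wavelengths the poles contribute additively to the total phase shift, each through the spectrum of its angular operator. At long wavelengths a half--bound state decaying as $r^{-\mu}$ contributes $\pi\mu$, with or without magnetic flux.

Two of the assumptions are natural limits for a formula of this kind. If some $L_j$ has a negative eigenvalue, then either $H$ is not semibounded or it has infinitely many bound states. If $\epsilon=0$, the remainders in Eqs.~\eqref{eq:as0} and \eqref{eq:as8} can alter the $q_j$ themselves, and the integral \eqref{eq:I} may diverge.

We have not treated boundary conditions other than the Friedrichs one, or magnetic fields that extend up to the poles or to infinity. We also give no rate for the remainder in Eq.~\eqref{eq:delta-short}. For two opposite solenoids, finer asymptotics that reflect the orbit between the centres are found in Ref.~\cite{Tamura}.

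\end{document}
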